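\documentstyle[pre,aps]{revtex}
\begin{document}

\title{Wall currents change the growth law of conserved phase ordering in map lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kockelkoren and Chat\'e [cond-mat/0004431] (KC) found that two-dimensional lattices of chaotic maps with a conserved order parameter coarsen with the usual exponent $z=3$. We show that their synchronous lattices owe this value to an exact cancellation of the current along domain walls, which no symmetry requires. We construct map lattices with the same symmetries in which this current survives. For the resulting sharp-interface problem, we prove that steady droplets exist at every size $R$, that they tend to squares, and that their chemical potential is of order $R^{-2/3}$ instead of $R^{-1}$, however weak the current. Matched asymptotics then gives $z=8/3$, and $z=(3n+4)/(n+2)$ for $n$-fold symmetry. In the dilute limit we also obtain the droplet size distribution and the persistence exponent.
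\end{abstract}

\section{Introduction}

When a scalar order parameter is locally conserved, the domain size is expected to grow as $L\sim t^{1/z}$ with $z=3$ \cite{LS,BRAY}. The reason is that a droplet of size $R$ coexists with a chemical potential of order $1/R$, the Gibbs--Thomson law. An anisotropic surface tension alters the patterns but not the exponent \cite{ANISO}. For the Cahn--Hilliard equation, faster growth is excluded in a time-averaged sense by an argument based on the decrease of the free energy \cite{KO}.

Coupled map lattices (CMLs) have no free energy, so their exponent is a separate question. Angelini, Pellicoro and Stramaglia (APS) reported slower, parameter-dependent growth in a conserved map lattice \cite{APS}. KC traced this to a crossover \cite{KC}. They also built synchronous CMLs along the lines of Oono and Puri \cite{OP}, and measured in them $z=3$ and an algebraic decay of persistence.

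Out of equilibrium, however, an interface can carry a current that depends on its orientation, as is well known for growing crystal surfaces \cite{KPS}. Wang, Pietzonka and J\"ulicher recently found such currents in a chiral lattice gas and showed that they produce polygonal droplets \cite{WPJ}. They obtained the shapes from a local equation, taking the bulk fluxes to vanish in the steady state, and derived no growth law. Blom and Thiele observed rectilinear domains and an arrest of growth in a mean-field version of that gas, whose bulk mobility is strongly suppressed \cite{BT}. An isotropic chiral current leaves Ostwald ripening unchanged \cite{BKMN}.

Here we show that the bulk fluxes do not vanish, and that they define a new growth law. Each corner of a polygon emits a flux which the facets absorb and return. This replaces the Gibbs--Thomson law by a fractional power law, and $z=3$ by $z=8/3$ on the square lattice. The KC result is the special case without wall current.

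The modified Gibbs--Thomson law is a theorem about the sharp-interface problem, proved in Sec.~III. The passage from the lattice to that problem (Sec.~II) and the kinetics (Sec.~IV) use matched asymptotics and Lifshitz--Slyozov theory. They have the same status as the usual derivation of $z=3$ and are not claimed as theorems. No simulations are reported.

\section{Revisiting the KC results}

\subsection{The KC lattices carry no wall current}

Let $f$ be an odd local map, $g$ a coupling strength and ${\cal N}$ the number of neighbors. The KC lattices can be written as
\begin{equation}
x_i^{t+1}-x_i^t=\frac1{\cal N}\sum_{j\sim i}(\mu_j^t-\mu_i^t),\qquad
\mu_i=x_i-(1-{\cal N}g)f(x_i)-g\sum_{j\sim i}f(x_j).
\label{kc}
\end{equation}
Consider a straight, statistically steady wall, invariant under a lattice translation ${\bf T}$. Its unit normal ${\bf e}_\perp=(\cos\vartheta,\sin\vartheta)$ points out of the $+$ phase, and its tangent is ${\bf e}_\parallel=(-\sin\vartheta,\cos\vartheta)$. Let the averages $\bar\mu_i$ tend to $\mu_\pm$ in the two phases.

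The bond from $i$ to $i+{\bf e}$ carries the mean current $(\bar\mu_i-\bar\mu_{i+{\bf e}})/{\cal N}$. Summed over the sites of one period, these differences telescope:
\[
\sum_i(\bar\mu_i-\bar\mu_{i+{\bf e}})=|{\bf T}|\,({\bf e}\cdot{\bf e}_\perp)(\mu_+-\mu_-).
\]
The total current is thus proportional to $(\mu_+-\mu_-)\sum_{\bf e}{\bf e}\,({\bf e}\cdot{\bf e}_\perp)$, which is parallel to ${\bf e}_\perp$ by square symmetry. Hence the current $J(\vartheta)$ along the wall vanishes. Since nothing flows through a steady wall, the jump $N(\vartheta)=\mu_--\mu_+$ vanishes too.

This holds for every $\vartheta$ compatible with the lattice and every $f$, chaotic or not. Mobile walls in these lattices are therefore driven by curvature alone, as in equilibrium, which accounts for the exponent measured by KC.

\subsection{Symmetry does not forbid wall currents}

The cancellation occurs because each bond current is the difference of a site quantity. Symmetry is less restrictive. The reversal $x\to-x$ gives $J(\vartheta+\pi)=J(\vartheta)$, rotations give $J(\vartheta+\pi/2)=J(\vartheta)$, and reflections give $J(-\vartheta)=-J(\vartheta)$. A current $J\propto\sin4\vartheta$ is allowed, with no chirality.

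To produce one, add to the right-hand side of (\ref{kc}) the nearest-neighbor coupling
\begin{equation}
\sum_{|i-j|=1}h(x_j^t-x_i^t),\qquad h(d)=h_3d^3+h_5d^5 .
\label{new}
\end{equation}
The lattice remains deterministic, synchronous and exactly conserving, and keeps all its symmetries. For any $f$, the above argument now gives
\[
J=\frac1{|{\bf T}|}\sum_i\sum_{k=1,2}({\bf e}_k\cdot{\bf e}_\parallel)\,\overline{h(x_i-x_{i+{\bf e}_k})},
\]
where ${\bf e}_1,{\bf e}_2$ are the lattice axes. This sum no longer telescopes.

\subsection{An example}

The current can be computed when the walls are wide. Take $f(x)=x+\delta(x-x^3)$ with $\delta\ll g$. After rescaling space, time, $h_3$ and $h_5$, the field $m$ interpolating the $x_i$ obeys
\[
\partial_tm=\nabla^2\mu+\sum_{k=1,2}\partial_kh(\partial_km),\qquad \mu=m^3-m-\nabla^2m .
\]
We follow the standard sharp-interface expansion \cite{PEGO}, with $h_3$, $h_5$ and the wall curvature $\kappa$ small and of the same order.

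To leading order the profile is $m_0=-\tanh(y/\sqrt2)$, where $y$ is the coordinate along ${\bf e}_\perp$. With $P=-m_0'$, the new term contributes the current ${\bf j}=(h(P\cos\vartheta),h(P\sin\vartheta))$. The total normal current is of second order, so $\partial_y\mu={\bf j}\cdot{\bf e}_\perp$ inside the wall. Setting $H_k=h_k\int P^kdy$, we find
\begin{eqnarray*}
J&=&\int{\bf j}\cdot{\bf e}_\parallel\,dy=-\frac{H_3+H_5}{4}\sin4\vartheta,\\
N&=&\int{\bf j}\cdot{\bf e}_\perp\,dy=\frac{6H_3+5H_5}{8}+\frac{2H_3+3H_5}{8}\cos4\vartheta .
\end{eqnarray*}
Next, multiply $\mu=m^3-m-m''-\kappa m'$ by $m_0'$ and integrate across the wall. Since $\mu(y)-\mu(0)$ is odd, this gives $\mu(0)=\gamma\kappa$, with $\gamma=\frac12\int P^2dy=\sqrt2/3$.

We have $\int P^3dy=8/15$ and $\int P^5dy=64/315$. The choice $h_5=-7h_3/4$ therefore makes $N$ constant and leaves $J=-(2h_3/45)\sin4\vartheta$. Put $u=\mu\pm N/2$ in the $\pm$ phase. The wall $\Gamma$ then moves with normal velocity $V$ according to
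\begin{equation}
\nabla^2u=0\ \ {\rm off}\ \Gamma,\qquad
u=\gamma\kappa\ \ {\rm on}\ \Gamma,\qquad
2V=[\partial_\perp u]-\partial_sJ(\vartheta).
\label{ms}
\end{equation}
Here $s$ is arclength, $\kappa=d\vartheta/ds$, and $[\,\cdot\,]$ is the value on the $-$ side minus the value on the $+$ side. The last equation is the mass balance of the wall. An orientation-dependent $N$ is discussed in Sec.~IV\,A.

The purely tangential current of the continuum model of \cite{WPJ} also leads to (\ref{ms}). After dropping a constant and rotating the axes, it has $J\propto\sin n\vartheta$.

For a smooth pattern of size $L$, the term $[\partial_\perp u]$ is of order $\gamma/L^2$, whereas $\partial_sJ$ is of order $J/L$. Any wall current thus matters beyond the length $\ell=\gamma/\max|J|$.

\section{The Gibbs--Thomson law is anomalous}

\subsection{Steady droplets}

Fix $n\ge3$ and set
\[
a=\frac{n}{n+2}.
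\]
Let $\gamma(\vartheta)>0$ be even and $J(\vartheta)$ odd, both smooth and of period $2\pi/n$. Assume
\[
J>0\ {\rm on}\ (0,\pi/n),\qquad J'(0)>0>J'(\pi/n).
\]
This covers any nonzero multiple of $\sin n\vartheta$, since a rotation by $\pi/n$ changes the sign.

A {\it steady droplet} is a closed curve $\Gamma$ with H\"older continuous curvature $\kappa>0$, together with a bounded continuous $u$ solving (\ref{ms}) with $V=0$. We require $\Gamma$ to be invariant under rotation by $2\pi/n$ and under reflection in the real axis. Its perimeter is written $2\pi R$. The limit $u_\infty$ of $u$ at infinity is the chemical potential with which the droplet coexists.

\medskip
\noindent{\bf Theorem.} {\it (i) A steady droplet exists for every $R>0$. (ii) There is a constant $C$, depending only on $n$, $\gamma$ and $J$, such that every steady droplet with $R\ge1$ lies within distance $CR^{1/2}$ of a regular $n$-gon and satisfies}
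\begin{equation}
C^{-1}R^{-a}\le u_\infty\le CR^{-a}.
\label{gt}
\end{equation}

For $J=0$, one has instead $u_\infty\propto1/R$. For $n=4$, Eq.~(\ref{gt}) says that the critical droplet at supersaturation $u_\infty$ has a size of order $u_\infty^{-3/2}$.

We prove (ii) first. Below, $c$ and $C$ are positive constants independent of $R$ and of the droplet. We identify the plane with the complex plane and write $X(s)$ for the points of $\Gamma$, with $\varphi=\arg X$.

By convexity and symmetry, $|\vartheta-\varphi|\le\pi/n\le\pi/3$. Consequently
\begin{equation}
\big|d\ln|X|\big|\le\sqrt3\,d\varphi,\qquad cR\le|X|\le CR,\qquad c\,ds\le R\,d\varphi\le C\,ds,
\label{geo}
\end{equation}
and every chord is at least $c$ times the shorter arc that it subtends. By convexity, a disc of radius $r$ contains a length at most $2\pi r$ of $\Gamma$.

Since $\partial_sJ=J'\kappa$, the steady equations imply
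\begin{equation}
[\partial_\perp u]=qu,\qquad q=J'(\vartheta)/\gamma(\vartheta),
\label{schr}
\end{equation}
with $q$ bounded. By the maximum principle, $u$ is positive and attains its extrema on $\Gamma$.

\subsection{Large droplets are polygons}

{\it Step 1: the curvature is bounded.} Let $u$ reach its maximum $M$ at $X_0\in\Gamma$, and let $B$ be the unit disc centered at $X_0$. By (\ref{schr}), $u$ differs in $B$ by a harmonic function from
\[
S(Y)=\frac1{2\pi}\int_{\Gamma\cap B}\ln|Y-X|\;qu\,ds .
\]
The bound on the length of $\Gamma$ in discs gives $|S|\le CM$ and $|S(Y)-S(Y')|\le CM|Y-Y'|^{1/2}$ in $B$. The harmonic remainder is bounded by $CM$, so its gradient is at most $CM$ in the concentric disc of radius $1/2$.

Hence $u\ge M/2$ within distance $c$ of $X_0$. Since $\oint(u/\gamma)\,ds=\oint\kappa\,ds=2\pi$, we obtain
\begin{equation}
\max\kappa\le C(1+R^{-1}).
\label{kmax}
\end{equation}
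From now on $R\ge1$, so that $\oint u^2ds\le M\oint u\,ds\le C$.

{\it Step 2: the current is square integrable.} The function $u-u_\infty$ is the logarithmic potential of $\partial_sJ$. Integrating by parts, $u$ is the real part of
\[
W(Y)=u_\infty-\frac1{2\pi}\oint\frac{J\,dX}{X-Y}.
\]
By the Plemelj formulas, the boundary values of $\psi={\rm Im}\,W$ satisfy $\psi_{\rm out}-\psi_{\rm in}=J$. Both $W(\infty)$ and, by reflection symmetry, $W(0)$ are real.

Apply Cauchy's formula to $\oint W^2dX/X$ on either side of $\Gamma$ and take the imaginary part. This gives the Rellich-type inequality
\[
\oint\left[(u^2-\psi^2)\,d\varphi+2u\psi\,d\ln|X|\right]\ge0
\]
for $\psi=\psi_{\rm in}$ and for $\psi=\psi_{\rm out}$. By (\ref{geo}) and the Cauchy--Schwarz inequality, $\oint\psi^2ds\le C\oint u^2ds$. Therefore
\begin{equation}
\oint J^2\,ds\le C.
\label{j2}
\end{equation}

{\it Step 3: unstable orientations occupy a bounded length.} Call {\it corners} the $n$ points of $\Gamma$ where $\vartheta$ is an odd multiple of $\pi/n$. Since $J$ vanishes there too, (\ref{j2}) does not control their neighborhoods.

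We use the classical fact that a positive solution of a Schr\"odinger equation excludes negative energies. For a compactly supported Lipschitz function $\chi$, test (\ref{schr}) with $\chi^2/u$. Since $\nabla u\cdot\nabla(\chi^2/u)\le|\nabla\chi|^2$, we get
\begin{equation}
\int|\nabla\chi|^2+\oint q\chi^2\,ds\ge0.
\label{ap}
\end{equation}
Fix a small interval of angles centered at $\pi/n$ on which $q\le-c$. Let $2l$ be the length of the corresponding arc. A disc of radius $cl$ about the corner meets $\Gamma$ only in this arc. Choose $\chi$ to decrease linearly from 1 at the center of this disc to 0 at its boundary. Then (\ref{ap}) gives $\pi-cl\ge0$, so $l\le C$.

Let $\Delta\in[0,\pi/n]$ be the distance from $\vartheta$ to the nearest multiple of $2\pi/n$. Outside the $n$ arcs just considered, $\Delta\le C|J|$ by the assumptions on $J$. Hence $\oint\Delta^2ds\le C$.

From now on, $s\in[0,\pi R/n]$ is measured from the nearest corner. Since $\Delta$ decreases with $s$,
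\begin{equation}
\Delta(s)\le Cs^{-1/2},\qquad \int_0^s\sin\Delta\,ds'\le Cs^{1/2}.
\label{tail}
\end{equation}
Let $\Pi$ be the regular polygon whose vertices are the corners. It is contained in the droplet, and the integral in (\ref{tail}) is the height of $X(s)$ above the adjacent side of $\Pi$. This proves the first claim of (ii).

Let $\langle\cdot\rangle$ denote the average over $\Gamma$ with weight $d\vartheta/2\pi$. The weight of the points farther than $s$ from a corner is $n\Delta(s)/\pi$. By (\ref{tail}),
\begin{equation}
\langle(1+s)^k\rangle\le C_k\qquad{\rm for\ every}\ k<1/2.
\label{mom}
\end{equation}

\subsection{The corners fix the chemical potential}

Let $\Phi(\zeta)\sim r_\Gamma\zeta$ map $|\zeta|>1$ conformally onto the exterior of $\Gamma$, and let $G=\ln|\zeta|$ be the Green function, extended by zero inside. The perimeter is $\oint|\Phi'|\,d\alpha\ge2\pi r_\Gamma$, where $\zeta=e^{i\alpha}$, so $r_\Gamma\le R$. On $\Gamma$, $d\alpha/ds=\partial_\perp G=1/|\Phi'|$. The mean value property gives
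\begin{equation}
u_\infty=\frac1{2\pi}\oint\gamma\kappa\,d\alpha=\left\langle\frac{\gamma}{|\Phi'|}\right\rangle .
\label{mean}
\end{equation}
We also use the Schwarz--Christoffel formula, which follows by harmonic conjugation from $\arg\Phi'=\vartheta-\alpha$:
\begin{equation}
\ln|\Phi'(e^{i\alpha})|=\ln r_\Gamma+\frac1\pi\oint\ln|e^{i\alpha}-e^{i\alpha'}|\,d\vartheta(\alpha').
\label{sc}
\end{equation}

{\it Step 4: the upper bound.} Since $\Pi$ lies inside the droplet, $G\le G_\Pi$. The exterior map of $\Pi$ has derivative proportional to $(1-\zeta^{-n})^{2/n}$, up to a rotation. At distance $\rho\le CR$ from the nearest vertex, this gives
\[
G_\Pi\le CR^{-a}\rho^{a},\qquad|\nabla G_\Pi|\le CR^{-a}\rho^{a-1}.
\]
We claim that $G\le CR^{-a}(1+s)^{a-1/2}$ within a fixed distance of $X(s)$.

For bounded $s$, this follows from the first estimate. For large $s$, the projection of $X(s)$ on the adjacent side is at distance $\int_0^s\cos\Delta\,ds'\ge s/2$ from the nearest vertex. By (\ref{tail}), any exterior point near $X(s)$ is joined to that side by a segment of length at most $Cs^{1/2}$, along which $\rho\ge cs$. Integrating the second estimate along this segment proves the claim.

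By (\ref{kmax}) and Blaschke's rolling theorem, the droplet contains a disc of fixed radius $r_0$ tangent to $\Gamma$ at $X(s)$. In the concentric annulus $r_0<r<2r_0$, the maximum principle bounds $G$ by $\log_2(r/r_0)$ times the maximum of $G$ on the outer circle. Taking the normal derivative at $X(s)$,
\begin{equation}
\frac1{|\Phi'|}\le CR^{-a}(1+s)^{a-1/2}.
\label{dens}
\end{equation}
Since $0<a-1/2<1/2$, Eqs.~(\ref{mom}) and (\ref{mean}) give $u_\infty\le CR^{-a}$.

{\it Step 5: the lower bound.} Measure $\alpha\in[0,\pi/n]$ from the preimage of a corner. Integrating (\ref{dens}),
\begin{equation}
\alpha(s)\le CR^{-a}(1+s)^2.
\label{alpha}
\end{equation}
In (\ref{sc}), group the $2n$ symmetric points $\pm\alpha'+2\pi k/n$. The product of their distances to $e^{i\alpha}$ is
\[
|e^{in\alpha}-e^{in\alpha'}|\,|e^{in\alpha}-e^{-in\alpha'}|\le n^2(\alpha+\alpha')^2 .
\]
The interval $0\le\alpha'\le\pi/n$ has total $d\vartheta$ equal to $\pi/n$. Averaging over $\alpha$ as well as $\alpha'$, we obtain
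\[
\langle\ln|\Phi'|\rangle\le\ln R+\frac2n\langle\langle\ln(\alpha+\alpha')\rangle\rangle+C
\le\left(1-\frac{2a}n\right)\ln R+C,
\]
where the last step uses (\ref{alpha}) and (\ref{mom}). Now $1-2a/n=a$. Jensen's inequality applied to (\ref{mean}) gives $u_\infty\ge c\exp(-\langle\ln|\Phi'|\rangle)\ge cR^{-a}$. This completes the proof of (ii).

\subsection{Steady droplets exist at all sizes}

Fix $R>0$ and replace $J$ by $\sigma J$, with $0\le\sigma\le1$. The bound (\ref{kmax}) used only the boundedness of $q$, so it is uniform in $\sigma$.

We also need a lower bound on $\kappa$. Formula (\ref{sc}) gives $|\Phi'|\le4R$, and then (\ref{mean}) gives $u_\infty\ge c/R$. Let $u$ reach its minimum $u_0$ at a point of $\Gamma$. Harnack's inequality in $|\zeta|>1$ reads
\[
u-u_0\ge(u_\infty-u_0)\frac{|\zeta|-1}{|\zeta|+1}.
\]
At the minimum, the outer normal derivative is thus at least $(u_\infty-u_0)/8R$, while the inner one is nonpositive. By (\ref{schr}), $(u_\infty-u_0)/8R\le Cu_0$. Hence $\kappa\ge c/[R(1+R)]$.

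So there are constants $k_0,k_1>0$, depending on $R$ but not on $\sigma$, such that all steady droplets satisfy $k_0<\kappa<k_1$. Let $U$ be the set of continuous, even, $2\pi/n$-periodic functions $\kappa(\vartheta)$ obeying these inequalities. Each element of its closure defines a closed convex symmetric curve through $dX=ie^{i\vartheta}d\vartheta/\kappa$. Set
\[
K(\vartheta)=\frac1{2\pi}\oint\ln|X(\vartheta)-X(\vartheta')|\,J'(\vartheta')\,d\vartheta',
\]
\[
\lambda=\langle\gamma\kappa-\sigma K\rangle+\oint\frac{d\vartheta}{\kappa}-2\pi R,
\qquad
{\cal T}_\sigma\kappa=\frac{\lambda+\sigma K}{\gamma}.
\]
The functions $K$ are uniformly H\"older continuous, so ${\cal T}_\sigma$ is a compact continuous homotopy.

At a fixed point, $\gamma\kappa=\lambda+\sigma K$, and averaging this identity shows that the perimeter is $2\pi R$. The sum of $\lambda$ and the logarithmic potential of $\sigma\partial_sJ$ then solves (\ref{ms}) with $V=0$. Fixed points are therefore steady droplets, and none lies on the boundary of $U$.

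The range of ${\cal T}_0$ lies in the line $\kappa=\lambda/\gamma$. On this line, $1-{\cal T}_0$ acts as $\lambda\mapsto2\pi R-\lambda^{-1}\oint\gamma\,d\vartheta$, which is increasing and has one zero. Its Leray--Schauder degree is 1. By homotopy invariance \cite{DEIM}, ${\cal T}_1$ has a fixed point. This proves (i).

\section{Domain growth is anomalous}

\subsection{Corners set the exponent}

We now expand (\ref{ms}) for $L\gg\ell$. A ripple of wavenumber $k$ on a flat wall decays at the rate $J'k^2/2+\gamma|k|^3$. Facets with $J'>0$ therefore straighten in a time of order $L^2$. We shall find that the pattern evolves more slowly, so it consists of straight facets joined by steady corners of size $\ell$.

On a facet, $u=\gamma\kappa=\gamma([\partial_\perp u]-2V)/J'(0)$. At distance $r\gg\ell$ from the corners, this is smaller than the bulk value of $u$ by a factor $\ell/r$. The facets thus impose $u=0$ on the outer problem.

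On the wide side of a corner, two facets bound a wedge of opening $\pi+2\pi/n=\pi/a$. The most slowly decaying harmonic function that vanishes on both is
\begin{equation}
u\simeq\pm\,b\,r^{-a}\cos a\xi ,
\label{corner}
\end{equation}
where $\xi$ is the angle from the bisector and the sign is that of the phase inside the corner. The mode on the narrow side decays as $r^{-n/(n-2)}$ and is negligible. The strength $b$ is a property of the isolated corner and does not depend on $L$. The flux (\ref{corner}) lands on the facets and returns to the corner as a wall current $|J|\simeq br^{-a}$.

For a regular polygon, (\ref{corner}) gives $u_\infty\simeq AR^{-a}$, with $A$ a positive geometric multiple of $b$. The Theorem supplies what matching alone cannot: it shows that $b$ is finite and strictly positive.

The velocity of a facet follows by integrating (\ref{ms}) along it. The divergent part of the flux near each end cancels against the wall current of the isolated corner, which is mirror symmetric and transmits no current from one facet to the other. A facet of length $\lambda$ therefore obeys
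\begin{equation}
2V\lambda={\rm finite\ part\ of}\ \int[\partial_\perp u]\,ds .
\label{facet}
\end{equation}
Laplace's equation with $u=0$ on the facets, together with (\ref{corner}) and (\ref{facet}), is a closed dynamics for polygonal patterns. If all lengths are multiplied by $k$, then $u$ and the integrated fluxes are multiplied by $k^{-a}$, velocities by $k^{-1-a}$, and times by $k^{2+a}$. Under the usual hypothesis of dynamical scaling,
\begin{equation}
z=2+a=\frac{3n+4}{n+2}.
\label{z}
\end{equation}
This is $z=8/3$ for square symmetry and $z=11/4$ for hexagonal symmetry. The value 3 is recovered as $n\to\infty$. Since $z>2$, the assumption that facets relax quickly is consistent. The Kohn--Otto bound \cite{KO} does not apply, because (\ref{ms}) is not a gradient flow of the wall energy.

An orientation-dependent jump $N(\vartheta)$ is even about the facet direction. It perturbs the boundary values by $O(\Delta^2)=O(r^{-2a})$, which is small compared with (\ref{corner}). It can thus change $b$ but not the exponent $a$, and (\ref{z}) holds as long as a steady corner with $b>0$ exists. We have proved the positivity of the droplet's chemical potential only for constant $N$.

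\subsection{Squares are stable}

For $n=4$, the only slow shape variable of a convex droplet is its aspect ratio. Consider a rectangle at fixed area, whose corners have preimages $\zeta_k=\pm e^{\pm i\beta}$. The outer solution is
\[
u=Q\sum_k{\rm Re}\,\frac{\zeta+\zeta_k}{\zeta-\zeta_k},\qquad Q\propto bR^{-2/3}>0 .
\]
On the side $|\alpha|<\beta$, its harmonic conjugate is $\psi=-2Q[\cot(\alpha-\beta)+\cot(\alpha+\beta)]$, and $\partial_\perp u=\partial_s\psi$.

The map satisfies $|\Phi'|\propto|\sin(\alpha-\beta)\sin(\alpha+\beta)|^{1/2}$. Integrating it, the distance $r$ to the corner $\alpha=\beta$ obeys
\[
r^{2/3}\propto|\alpha-\beta|\left[1+{\textstyle\frac15}(\alpha-\beta)\cot2\beta+\dots\right].
\]
Hence $\psi=br^{-2/3}-\frac{12}5Q\cot2\beta+o(1)$ near that corner. Both ends of the side contribute equally to (\ref{facet}), so
\[
2V\lambda=-\frac{24}5\,Q\cot2\beta .
\]
The short sides, for which $\beta<\pi/4$, recede, and the long sides advance. A rectangle therefore relaxes to a square in a time of order $R^{8/3}$.

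\subsection{Size distribution and persistence}

When the minority phase occupies a small area fraction $\epsilon$, the scaling solution can be constructed explicitly. Each droplet sits in a mean potential $AR_c^{-2/3}$, which defines the critical size $R_c(t)$. The potential is screened at a distance $\Lambda$, with $\ln(\Lambda/R)\simeq\frac12\ln(1/\epsilon)$ \cite{MARQ}.

The area of a droplet changes at the rate $\pi A(R_c^{-2/3}-R^{-2/3})/\ln(\Lambda/R)$. This is slower than the relaxation of its shape by the large logarithm, so droplets stay square, with area $\pi^2R^2/4$. To leading order in $1/\ln(1/\epsilon)$,
\[
R\dot R=D\,(R_c^{-2/3}-R^{-2/3}),\qquad D=\frac{4A}{\pi\ln(1/\epsilon)} .
\]
With $\eta=(R/R_c)^{2/3}$ and $\tau=\ln R_c$, this becomes
\[
\frac{d\eta}{d\tau}=-\frac23\,\frac{\eta^4-\nu\eta+\nu}{\eta^3},\qquad
\nu=\frac{D}{R_c^{5/3}\dot R_c}.
\]
A scaling solution requires constant $\nu$. The Lifshitz--Slyozov solution is the one for which the numerator has a double root \cite{LS}. This fixes $\nu=256/27$, with the root at $\eta=4/3$, and gives
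\begin{equation}
R_c=(9Dt/32)^{3/8}.
\end{equation}

Put $v=3\eta/4$, so that $dv/d\tau=-\frac23(v^4-4v+3)/v^3$. Since the total area is conserved, the number of droplets with scaled size above $v$ is proportional to $e^{-2\tau}\Psi(v)$, with $\Psi(0)=1$. This number is constant along trajectories, so $\Psi'/\Psi=-3v^3/(v^4-4v+3)$. Using $v^4-4v+3=(1-v)^2(v^2+2v+3)$, we find for $0\le v<1$
\begin{equation}
\Psi(v)=(1-v)^{-7/6}\left(\frac{v^2+2v+3}{3}\right)^{-11/12}
\exp\left[-\frac{v}{2(1-v)}-\frac{\sqrt2}{12}\arctan\frac{\sqrt2\,v}{3+v}\right].
\end{equation}

For the persistence probability $p(t)$, we use the method of Lee and Rutenberg \cite{LR}. To first order in $\epsilon$, $-d\ln p/d\tau$ is the area swept by growing droplets, per unit area and unit $\tau$.

Growing droplets are those with $v>3/4$, and their total area is constant. The area that they sweep therefore equals the area carried off by droplets crossing $R=R_c$. Per unit $\tau$, these form a fraction $2\Psi(3/4)$ of all droplets. The mean droplet area is $\frac{64}9\int_0^1v^2\Psi\,dv$ times the critical area. Since $d\tau=\frac38\,d\ln t$, we obtain $p\sim t^{-\theta}$ with
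\begin{equation}
\theta=\frac{27}{256}\,\frac{\Psi(3/4)}{\int_0^1v^2\Psi\,dv}\;\epsilon\simeq0.43\,\epsilon .
\end{equation}
Here $\Psi(3/4)\simeq0.674$ and the integral is about $0.165$. Without wall current, the corresponding result is $\theta\simeq0.39\,\epsilon$ \cite{LR}. The coefficient does not depend on the strength of the current, but differs between the two classes.

\section{Conclusion}

The conservation law and the symmetries of a map lattice do not determine its growth exponent. The KC lattices carry no wall current, for any local map, and this explains their normal behavior. A coupling with the same symmetries creates such a current. We proved that the chemical potential of a steady droplet is then of order $R^{-2/3}$, and derived from this $z=8/3$, together with the size distribution and persistence exponent of the dilute limit.

Our treatment assumes mobile walls and a finite bulk mobility. It neglects lattice pinning and fluctuations, and the explicit value of $J$ was computed for fixed-point phases only. It does not support the slow growth reported by APS, whose sequential update also lacks square symmetry.

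Over three decades in time, $t^{3/8}$ and $t^{1/3}$ differ only by a factor of about $1.3$. The current along a tilted wall, and the chemical potential of a single droplet as a function of its size, should be sharper tests of the class to which a given chaotic lattice belongs.

\end{document}
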